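\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{coroc}{Corollary C}
\newtheorem*{theod}{Theorem D}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{One-Sided Bounded Displacement and Non-Contractible Periodic Orbits in Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a non-wandering homeomorphism of the open annulus, isotopic to the identity, and let $\check f$ be a lift with a fixed point. We prove that either every small positive rational is the rotation number of a periodic orbit, or the displacement to the right is bounded over each compact set that avoids the non-compact components of the fixed point set of $\check f$. Conejeros and Tal had obtained a two-sided dichotomy, assuming an invariant probability measure of full support and two conditions on the fixed points. Our result follows from a theorem on arbitrary homeomorphisms of a punctured sphere isotopic to the identity: away from the same components, a sublinear upper bound for the displacement in a given direction implies a constant upper bound on the non-wandering set. We deduce bounded deviations at rational endpoints of the rotation set. We also extend the two-sided dichotomy to every surface of genus zero, and show that it fails on every orientable surface of positive genus.
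\end{abstract}

\section{Introduction}

In dimension one, the rotation theory initiated by Poincar\'e describes orbits up to a bounded error. Suppose that a lift of a degree one circle map has a fixed point. Then either the displacement of its orbits to the right is bounded, or all small positive rationals are rotation numbers of periodic orbits. What happens to the left plays no role in this alternative.

On surfaces, orbits can drift unboundedly at zero speed, and much work has gone into excluding this behavior. Bounded deviation theorems are known for the torus (see \cite{Da}, \cite{LT1}) and for closed surfaces of higher genus (see \cite{GT}). A related line of work concerns compact surfaces and maps whose fixed points lie in a disk. If all periodic orbits are contractible, then lifted orbits have uniformly bounded diameter as soon as they are periodic \cite{Ta}, bi-recurrent \cite[Theorem H]{LT1}, or non-wandering \cite{LiT} for the lift.

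The open annulus $\A=\T^1\times\R$, where $\T^1=\R/\Z$, was studied by J. Conejeros and F. A. Tal \cite{CT1}. Let $f$ be a homeomorphism of $\A$ isotopic to the identity and $\check f$ a lift to $\R^2$. We write
$$d_n(z)=p_1(\check f^n(\check z))-p_1(\check z),$$
where $\check z$ lifts $z$ and $p_1$ is the first coordinate. They assume that $f$ preserves a probability measure of full support, that the components of $\Fix(f)$ are compact, and that $\Fix(\check f)$ is non-empty and projects into an open disk. They prove that either all small rationals of at least one sign are realized by periodic orbits, or $|d_n(z)|$ is bounded when $z$ and $f^n(z)$ lie in a given compact set.

We show that, as on the circle, each direction has its own dichotomy. We need no invariant measure, and the conditions on the shape of the fixed point set are replaced by an explicit exceptional set. For a lift $\check f$ to the universal covering of a surface, let
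$$E(\check f)=\text{the projection of the union of the non-compact components of }\Fix(\check f).$$
We denote by $\Omega(f)$ the non-wandering set, and call $f$ \emph{non-wandering} if $\Omega(f)$ is the whole surface.

\begin{theoa}
Let $f$ be a non-wandering homeomorphism of $\A$ isotopic to the identity, and let $\check f$ be a lift with a fixed point. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] there is $q\geq1$ such that, for every irreducible $r/s\in(0,1/q]$, some point $\check z$ satisfies $\check f^s(\check z)=\check z+(r,0)$;
\item[(2)] for every compact set $K\subset\A\setminus E(\check f)$ there is $M$ such that $d_n(z)\leq M$ whenever $n\geq1$ and $z,f^n(z)\in K$.
\end{itemize}
\end{theoa}

Under the hypotheses of \cite{CT1} the set $E(\check f)$ is empty (Remark \ref{rem}), so Theorem A and its mirror image contain the main theorem of that paper. They give more even under those hypotheses: once there are periodic orbits turning to the left, the theorem of \cite{CT1} says nothing about displacement to the right.

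Theorem A comes from a statement in which $f$ need not be non-wandering, nor have a fixed point. Let $S$ be a sphere with finitely many punctures, at least two, and let $\omega$ be a closed $1$-form on $S$. Given an isotopy $I$ from the identity to $f$, let $\check f$ be the lift to the universal covering that it defines, and let
$$d_n(z)=\int_{I^n(z)}\omega,$$
where $I^n(z)$ is the trajectory from $z$ to $f^n(z)$. For $S=\A$ and $\omega=dx$ this agrees with the previous notation.

\begin{theob}
Let $f$ be any homeomorphism of $S$ isotopic to the identity. Suppose that, for every compact set $K\subset S$,
\begin{equation}\tag{H}
\limsup_{n\to+\infty}\ \frac1n\sup\{d_n(z): z,f^n(z)\in K\}\leq0 .
\end{equation}
Then for every compact set $K\subset S\setminus E(\check f)$ there is $M$ such that $d_n(z)\leq M$ whenever $n\geq1$ and $z,f^n(z)\in K\cap\Omega(f)$.
\end{theob}

The points here are non-wandering for $f$, and their lifts may well wander. Recall that the rotation set $\Rot(\check f)$ of an annulus homeomorphism is the closure in $[-\infty,+\infty]$ of the set of limits of $d_{n_k}(z_k)/n_k$, where $n_k\to+\infty$ and the points $z_k$, $f^{n_k}(z_k)$ stay in a compact set.

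\begin{coroc}
Let $f$ be a non-wandering homeomorphism of the open or closed annulus, isotopic to the identity. Suppose that $\max\Rot(\check f)=p/q$ is rational, with $q\geq1$. Then for every compact set $K$ disjoint from $E(\check f^q-(p,0))$ there is $M$ such that
$$d_n(z)\leq np/q+M\qquad\text{whenever $n\geq1$ and }z,f^n(z)\in K.$$
In particular, on the closed annulus this bound holds for all points if the components of $\Fix(\check f^q-(p,0))$ are compact.
\end{coroc}

The closest earlier result is \cite[Theorem B]{CT2}, on the closed annulus. It allows irrational endpoints and wandering points, but it requires the annulus to be a Birkhoff region of instability and the endpoint to differ from both boundary rotation numbers.

Our last theorem carries the two-sided dichotomy to all surfaces of genus zero, including those of infinite type. Distances in the universal covering refer to any lifted Riemannian metric.

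\begin{theod}
Let $S$ be a non-compact connected surface of genus zero, without boundary. Let $f$ be a non-wandering homeomorphism of $S$ isotopic to the identity, and suppose that the lift $\check f$ defined by the isotopy has a fixed point. Then at least one of the following holds:
\begin{itemize}
\item[(1)] $f$ has non-contractible periodic orbits whose least periods are unbounded;
\item[(2)] for every compact set $K\subset S\setminus E(\check f)$ there is $M$ such that the distance from $\check z$ to $\check f^n(\check z)$ is at most $M$ whenever both points project into $K$.
\end{itemize}
\end{theod}

These statements are sharp in several respects. By \cite[Propositions 5.1 and 5.2]{CT1}, the constant $M$ must depend on $K$, and $K$ cannot be allowed to meet $E(\check f)$. We show that Theorem A fails for chain recurrent maps, that Corollary C fails at irrational endpoints, and that Theorem D fails on every orientable surface of positive genus.

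We use the forcing theory of P. Le Calvez and F. A. Tal \cite{LT1}, \cite{LT2}. The proof in \cite{CT1} first shows that $\check f$ is non-wandering and then applies a triple boundary lemma. That route is closed when orbits may rotate to the left. Instead, we cut a transverse trajectory at its returns to a leaf, and show that, apart from the first and last ones, no two of the resulting loops lie in the same positive homology class.

Section 2 collects the tools. Theorem B is proved in Section 3, Theorem A and Corollary C in Section 4, and Theorem D in Section 5. Section 6 contains the examples.

\section{Preliminary results}

Throughout Sections 2 to 5 we write $S=\Sp\setminus X$, where $X$ is non-empty, closed and totally disconnected. Every surface in Theorem D has this form. The universal covering $\check S$ is a plane, and the group $G$ of covering automorphisms is free and commutes with $\check f$. If $f$ is non-wandering, then its bi-recurrent points are dense and all its powers are non-wandering.

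\subsection{Transverse foliations, admissible paths}

By \cite{BCL} we may take the isotopy $I$ maximal without changing $\check f$. Let $D$ be the complement in $S$ of the set of points fixed throughout $I$. By \cite{LC}, $D$ carries an oriented foliation $\F$ such that each trajectory $I^n(z)$, $z\in D$, is homotopic in $D$, relative to its endpoints, to a positively transverse path $I^n_\F(z)$. These paths fit together into the \emph{whole transverse trajectory} of $z$. We regard $\F$ as a singular foliation of $\Sp$, and write $\check\F$ for its lift to $\check S$.

In the universal covering $\widetilde D$ of $D$, the leaves are lines. Two transverse paths are \emph{equivalent} if they have lifts to $\widetilde D$ that meet the same leaves. We consider transverse paths up to equivalence. If $\gamma$ ends and $\gamma'$ begins on the same non-closed leaf, then $\gamma\gamma'$ is well defined. Likewise, a path from a non-closed leaf to itself defines a transverse loop.

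Let two transverse paths in $\widetilde D$ meet a leaf $\phi$. They \emph{intersect transversally} at $\phi$ if they meet leaves $\phi_1,\phi_2$ respectively before $\phi$, and leaves $\phi'_1,\phi'_2$ after $\phi$, such that, relative to $\phi$, the leaf $\phi_1$ is above $\phi_2$ and $\phi_1'$ is below $\phi_2'$, or conversely. Here two leaves are compared when none of the three lines involved separates the other two, and their order is the order in which disjoint paths from them reach $\phi$. The comparison is unchanged if the leaves are replaced by leaves of the same paths further from $\phi$. Paths that intersect transversally have a common point, and they intersect transversally at each common leaf. Paths in $D$ intersect transversally if some lifts do. Details are in \cite[Section 3]{LT1} and \cite[Section 2]{CT1}.

We write $\alpha|\alpha'\pitchfork\beta|\beta'$ when $\alpha\alpha'$ and $\beta\beta'$ intersect transversally at the marked times. This relation persists when the paths are extended. A compact transverse path is \emph{admissible} if it is a subpath of a whole transverse trajectory.

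\begin{theo}[Le Calvez--Tal]\label{forcing}\leavevmode
\begin{itemize}
\item[(i)] \emph{Continuity \cite[Lemma 17]{LT1}.} If $\gamma$ is a compact subpath of the whole transverse trajectory of $z$, there is $m$ such that $\gamma$ is a subpath of $I_\F^{2m}(f^{-m}(w))$ for all $w$ near $z$. Moreover $I^2_\F(f^{-1}(w))$ meets the leaf of $z$ for all $w$ near $z$. The same holds in $\check S$.
\item[(ii)] \emph{Forcing \cite[Proposition 20]{LT1}.} If $\alpha\alpha'$ and $\beta\beta'$ are admissible and $\alpha|\alpha'\pitchfork\beta|\beta'$, then $\alpha\beta'$ and $\beta\alpha'$ are admissible.
\item[(iii)] \emph{Realization \cite[Theorem M]{LT2}.} Suppose that $\alpha\lambda\beta$ is admissible and $\alpha|\lambda\beta\pitchfork\alpha\lambda|\beta$. There is $r\geq1$ with the following property. For each $q\geq1$, some fixed point $z$ of $f^{qr}$ has whole transverse trajectory $\cdots\lambda\lambda\lambda\cdots$, and $I^{qr}(z)$ is freely homotopic to $\lambda$.
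\end{itemize}
\end{theo}

In the situation of (iii) we call $\lambda$ a \emph{forced loop}. An \emph{$\Omega$-path} is a compact subpath of the whole transverse trajectory of a point of $\Omega(f)\cap D$. Every neighborhood of such a point has arbitrarily large return times, so (i) gives:
\begin{equation}\label{return}
\text{if $\gamma$ is an $\Omega$-path, then $\gamma\delta\gamma$ is admissible for some $\delta$.}
\end{equation}

\subsection{Transverse loops on the sphere}

The next facts hold for every oriented singular foliation of $\Sp$. They come from \cite[Section 3]{LT1}, where (ii) and (iii) are Propositions 2 and 1.

\begin{prop}\label{sphere}\leavevmode
\begin{itemize}
\item[(i)] A leaf met by a transverse loop is not closed, and each of its points has a flow box that meets every leaf in at most one plaque. Hence a compact transverse path that meets only such leaves meets each leaf a bounded number of times.
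\item[(ii)] Let $\gamma:\R\to\Sp$ be a transverse path, each compact subpath of which reappears arbitrarily far in the past and in the future. If $\gamma$ has no transverse self-intersection, it is equivalent to a simple transverse loop traversed infinitely many times.
\item[(iii)] Consider two inequivalent transverse loops, neither equivalent to a proper power. If their periodic extensions do not intersect transversally, they are equivalent to disjoint loops.
\end{itemize}
\end{prop}

By \eqref{return}, item (i) applies to all leaves met by an $\Omega$-path $\gamma$ or by the corresponding path $\delta$. These are the only leaves used in Section 3.

\subsection{The annulus of a simple transverse loop}

The material of this subsection is a variant of the analysis of drawing and crossing components in \cite[Section 4]{LT2}.

Let $x$ be a simple transverse loop. The leaves that meet $x$ do so exactly once, and their union is an open annulus $U_x$. We call the two components of $\Sp\setminus U_x$ the \emph{shores} of $x$. They are compact unions of leaves and singular points, one on the left of $x$ and one on its right. Each leaf of $U_x$ has its $\alpha$-limit set in one shore and its $\omega$-limit set in the other. Since $x$ is positively transverse, the side that contains the $\alpha$-limit set depends neither on the leaf nor on $x$.

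A \emph{passage} of a transverse path is its restriction to a maximal interval on which it lies in $U_x$. A passage that does not contain the initial point of the path \emph{enters} from a shore. One that does not contain the final point \emph{exits} to a shore. A \emph{crossing} is a passage that enters from one shore and exits to the other. A path that meets both shores contains a crossing between the two visits.

Fix a line $\widetilde x\subset\widetilde D$ lifting $x$, and parametrize the leaves that meet it by $\R$, so that one turn adds $1$. A passage lifts to a path that meets the leaves of an interval $J$, and changing the lift translates $J$ by an arbitrary integer. The interval is open at an entry or an exit. Its length is the \emph{length} of the passage.

\begin{lemma}\label{passage}
Let $Y,Y'$ be the shores of $x$. Let $C_1,C_2$ be passages of two transverse paths, lifted so that their intervals $J_1,J_2$ meet. Suppose that
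\begin{itemize}
\item[(a)] $C_1$ enters from $Y$, and either $C_2$ enters from $Y'$ or $\inf J_1\in J_2$;
\item[(b)] $C_2$ exits to $Y$, and either $C_1$ exits to $Y'$ or $\sup J_2\in J_1$.
\end{itemize}
Then the paths intersect transversally at each leaf of $J_1\cap J_2$. In particular:
\begin{itemize}
\item[(i)] two crossings in opposite directions intersect transversally at any pair of times at which they lie on the same leaf of $U_x$;
\item[(ii)] if an admissible path has a passage of length greater than $1$ that enters from and exits to the same shore, then one turn around $U_x$ is a forced loop.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be a leaf of $J_1\cap J_2$, and let $\phi_1$ be the leaf from which the lift of $C_1$ enters. Let $\phi_2$ be the leaf from which the lift of $C_2$ enters in the first case of (a), and the leaf $\inf J_1$ in the second case. Between $\phi_i$ and $\phi$, the $i$-th path does not meet $\phi_{3-i}$. So none of the three leaves separates the other two.

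We can join $\phi_1$ to $\phi$ by a path lying strictly on the side of $\widetilde x$ that corresponds to $Y$. We can join $\phi_2$ to $\phi$ by a path on the other side, or along $\widetilde x$. This determines the order of $\phi_1$ and $\phi_2$ relative to $\phi$. By (b), the same argument after $\phi$ gives the opposite order, so the intersection is transverse.

Item (i) is a special case. For (ii), take two lifts of the passage with $J_1=J_2+1$.
\end{proof}

\subsection{Two results from Brouwer theory}

A set is \emph{free} for a map if it is disjoint from its image.

\begin{lemma}[Franks {\cite[Proposition 1.3]{Fr}}]\label{franks}
Let $h$ be an orientation-preserving homeomorphism of the plane. Let $W_0,\dots,W_l=W_0$, $l\geq1$, be free open disks, pairwise equal or disjoint. If a positive iterate of $W_i$ meets $W_{i+1}$ for each $i<l$, then $h$ has a fixed point.
\end{lemma}

\begin{theo}[Guillou \cite{Gu}]\label{guillou}
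Let $F$ be a homeomorphism of $\A$ isotopic to the identity, with a fixed point free lift $h$. Then either $F$ has a free essential simple loop, or there is a properly embedded line joining the two ends of $\A$ whose lifts $\ell$ are Brouwer lines of $h$, that is, $\ell$ separates $h(\ell)$ from $h^{-1}(\ell)$.
\end{theo}

\subsection{Reduction to finitely many leaves}

The shape of the fixed point set matters only in the next lemma. The idea of cutting an orbit at its first exit and last entry is taken from \cite[Section 4]{CT1}.

\begin{lemma}\label{reduction}
Let $\check K\subset\check S$ be a compact set whose projection avoids $E(\check f)$. There are a finite set $\Phi$ of leaves of $\check\F$ and a finite set $G_0\subset G$ with the following property. If $\check z\in\check K$, $n\geq1$ and $\check f^n(\check z)\in T\check K$ with $T\in G\setminus G_0$, then the whole transverse trajectory of $\check z$ contains a subpath from a leaf of $\Phi$ to a leaf of $T\Phi$.
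\end{lemma}

\begin{proof}
Each component of $\Fix(\check f)$ that meets $\check K$ is compact, so it has a compact relatively open neighborhood in $\Fix(\check f)$. Hence $\check K\cap\Fix(\check f)$ lies in a compact relatively open subset $N$ of $\Fix(\check f)$. Choose a relatively compact open set $O\supset\check K\cup N$ whose closure avoids the closed set $\Fix(\check f)\setminus N$. There is no fixed point on $\partial O$, and therefore none in the compact set
$$L=\big(\overline O\setminus\check f^{-1}(O)\big)\cup\big(\overline O\setminus\check f(O)\big).$$
By Theorem \ref{forcing}(i), there is a finite set $\Phi$ of leaves such that $I^2_{\check\F}(\check f^{-1}(w))$ meets one of them for each $w\in L$. Let $G_0$ be the finite set of those $T$ for which $T\overline O$ meets $\overline O\cup\check f(\overline O)\cup\check f^2(\overline O)$.

Take $\check z$, $n$, $T$ as in the statement. Let $i\geq0$ be the least integer with $\check f^{i+1}(\check z)\notin O$, and $j\leq n$ the greatest with $\check f^{j-1}(\check z)\notin TO$. Since $T\notin G_0$, they exist and $j\geq i+3$. We have $\check f^i(\check z)\in L$ and $\check f^j(\check z)\in TL$, which gives the subpath.
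\end{proof}

\section{Bounded displacement of non-wandering points}

In this section $X$ is finite and (H) holds. Choose a base point on each non-closed leaf. For a transverse path $\gamma$ between two such leaves, let $u(\gamma)$ be the integral of $\omega$ along $\gamma$, extended inside its end leaves to their base points. This number is invariant under equivalence and additive under concatenation. For a loop it is the period of $\omega$.

The \emph{type} of a simple loop $x$ is the set of points of $X$ on its left. It determines $u(x)$, so there is a constant $B$ with $|u(x)|\leq B$ for all simple loops. By Theorem \ref{forcing}(iii), and by (H) applied to a periodic orbit,
\begin{equation}\label{neg}
u(\lambda)\leq0\quad\text{for every forced loop }\lambda .
\end{equation}

We will deduce Theorem B from the following proposition.

\begin{prop}\label{main}
Every $\Omega$-path $\gamma$ from a leaf to the same leaf satisfies $u(\gamma)\leq B'$, where $B'=(2^{|X|}+2)B$.
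\end{prop}

\subsection{Removing self-intersections}

The first lemma is the shortening procedure of \cite[Corollary 24]{LT1}. We need to know that it does not decrease $u$ and that it preserves $\Omega$-paths.

\begin{lemma}\label{shortcut}
For every admissible path $\gamma$ there is an admissible path $\gamma'$, with the same end leaves and no transverse self-intersection, such that $u(\gamma')\geq u(\gamma)$. The interior of $\gamma'$ meets only leaves met by the interior of $\gamma$. If $\gamma$ is an $\Omega$-path, so is $\gamma'$.
\end{lemma}

\begin{proof}
By general position, choose a representative of $\gamma$ with finitely many double points. If it has a transverse self-intersection, it has one at a double point. So $\gamma=\alpha\lambda\beta$ with $\alpha|\lambda\beta\pitchfork\alpha\lambda|\beta$. The path $\alpha\beta$ has fewer double points. It is admissible by forcing, and $u(\alpha\beta)\geq u(\gamma)$ by \eqref{neg}.

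If $\gamma$ is an $\Omega$-path, take $\delta$ as in \eqref{return}. The admissible path
$$\gamma\delta\gamma=\alpha\lambda\,|\,\beta\delta\alpha\,|\,\lambda\beta$$
intersects itself transversally at the marked times. Thus $\beta\delta\alpha$ is a forced loop, and $\alpha\beta$ is a subpath of the whole transverse trajectory of a periodic point. In particular it is an $\Omega$-path. We conclude by induction on the number of double points.
\end{proof}

\begin{lemma}\label{local}
Let $\Lambda=\gamma_1\cdots\gamma_k$ be a transverse loop. Suppose that the initial leaves $a_1,\dots,a_k$ of the $\gamma_i$ are distinct and are not met by the interior of any $\gamma_j$. Then either $\Lambda$ is equivalent to a simple loop, or some $\gamma_i$ and $\gamma_j$, possibly with $i=j$, intersect transversally.
\end{lemma}

\begin{proof}
If the periodic extension of $\Lambda$ has no transverse self-intersection, then $\Lambda$ is equivalent to a power of a simple loop by Proposition \ref{sphere}(ii). The exponent is $1$ because $a_1$ is met once.

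Otherwise two distinct lifts of the periodic extension to $\widetilde D$ intersect transversally at a leaf $\phi$. Since $\Lambda$ meets each $a_i$ once, each lift of $a_i$ is met by only one lift of $\Lambda$. Cut the two lifts at the lifts of the $a_i$, and consider the two pieces that meet $\phi$. The initial leaf of each piece is not met by the other lift, so the two initial leaves can be compared relative to $\phi$. The same holds for the two final leaves. These comparisons do not change further from $\phi$, so they are the ones that define the transverse intersection. Hence the two pieces intersect transversally.
\end{proof}

A \emph{first return} to a leaf $a$ is a transverse path from $a$ to $a$ whose interior avoids $a$. By Lemma \ref{local} with $k=1$, a first return without transverse self-intersection is equivalent to a simple loop. With Lemma \ref{shortcut} this gives
\begin{equation}\label{first}
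u(x)\leq B\quad\text{for every admissible first return }x.
\end{equation}

\subsection{A positive simple loop cannot be followed twice}

The second half of the next proof is related to \cite[Proposition F]{LT2}, which treats zero rotation numbers for fixed point free lifts.

\begin{lemma}\label{square}
If $x$ is a simple transverse loop with $u(x)>0$, then $x^2$ is not an $\Omega$-path.
\end{lemma}

\begin{proof}
\emph{Step 1: every admissible path $x^2\delta x^2$ lies in $U_x$.} Suppose not. Its first passage $C$ has an interval $[0,t)$ with $t>2$, and exits to a shore $Y$. Its last passage has length greater than $2$. Among the finitely many passages after $C$ that are crossings or have length greater than $2$, let $C^*$ be the first. It enters from $Y$, since otherwise a crossing would come between $C$ and $C^*$.

Lift $C^*$ so that its interval $J^*$ satisfies $\inf J^*\in[t-2,t-1)$. Then $\inf J^*\in[0,t)$, and either $C^*$ exits to the other shore or $t\in J^*$. So Lemma \ref{passage} applies with $C_1=C^*$ and $C_2=C$. By forcing, the path that follows $C^*$ from its entry to a common leaf, and then $C$ to its exit, is admissible. This passage goes from $Y$ to $Y$ and has length $t-\inf J^*>1$. Lemma \ref{passage}(ii) now contradicts \eqref{neg}.

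\smallskip
\emph{Step 2: a disk that returns only forward.} Suppose that $x^2$ is a subpath of the whole transverse trajectory of $z\in\Omega(f)$. Fix a lift $\check z$. The corresponding lift $\check\sigma$ of $x^2$ goes from a leaf $\check a$ through $T\check a$ to $T^2\check a$, for some $T\in G$. We have $T\neq1$ because $u(x)>0$.

Choose $m$ and a small open disk $V\ni\check z$ such that $\check\sigma$ is a subpath of $I^{2m}_{\check\F}(\check f^{-m}(w))$ for all $w\in V$. We may assume that the translates of $\overline V$ are pairwise disjoint, and that the projection of $\partial V$ avoids the orbit of $z$. We claim that
\begin{equation}\label{fwd}
n>2m,\quad R\in G,\quad \check f^n(V)\cap RV\neq\emptyset\quad\Longrightarrow\quad R=T^k\text{ with }k\geq2.
\end{equation}
Indeed, some trajectory contains $\check\sigma$ and later $R\check\sigma$. It projects to an admissible path $x^2\delta x^2$. By Step 1, $x^2\delta$ is equivalent to $x^k$ for some $k\geq2$. So $R\check a=T^k\check a$, and $R=T^k$ because the projection of $\check a$ is not a closed leaf.

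As $z$ is non-wandering, there are $q>2m$ and $k\geq2$ with $\check f^q(V)\cap T^kV\neq\emptyset$. Put $h=T^{-1}\check f^q$. This map commutes with $T$, and it has no fixed point, by (H). The disk $V$ is free for $h$ by \eqref{fwd}, and
\begin{equation}\label{pos}
h(V)\cap T^{k-1}V\neq\emptyset,\qquad k-1\geq1 .
\end{equation}

\emph{Step 3: a periodic chain of disks.} By \eqref{fwd} there are $w_i\to\check z$, $n_i\to+\infty$ and $k_i\geq2$ such that $w_i'=T^{-k_i}\check f^{n_i}(w_i)$ tends to $\check z$. The displacement $d_{n_i}$ of the projection of $w_i$ is $k_iu(x)+o(1)$, so (H) gives $k_i/n_i\to0$. Passing to a subsequence, we may assume that all the $n_i$ are congruent to the same $r$ modulo $q$.

For $0\leq j<q$ choose an open disk $V_j\ni\check f^j(\check z)$, free for $h$, so that $V_0=V$ and the disks $T^lV_j$, $l\in\Z$, are pairwise equal or disjoint. To do so, take $V_j=T^lV$ if $\check f^j(\check z)\in T^lV$. The remaining points lie outside $\bigcup_lT^l\overline V$, and we take small disks around them, equivariantly under $T$.

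Let $0\leq j,j'<q$ with $j'\equiv j-r \pmod q$, and set $N_i=(n_i+j'-j)/q$. Then
$$h^{N_i}(\check f^j(w_i))=T^{k_i-N_i}\check f^{j'}(w_i'),\qquad k_i-N_i\to-\infty .$$
So a positive iterate of $V_j$ under $h$ meets $T^{-l}V_{j'}$ for some $l>0$. Applying this $q$ times, starting from $j=0$, we get a chain of free disks from $V$ to $T^{-l_0}V$ with $l_0>0$. Concatenate $k-1$ translates of this chain and $l_0$ translates of the step \eqref{pos}. The resulting chain goes from $V$ to $V$. By Lemma \ref{franks}, $h$ has a fixed point, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

Let $\gamma$ be an $\Omega$-path from a leaf $a$ to itself. By Lemma \ref{shortcut} we may assume that it has no transverse self-intersection. Write $\gamma=x_1\cdots x_m$ as a product of first returns to $a$. Each $x_i$ is equivalent to a simple loop. Call $x_i$ \emph{relevant} if $1<i<m$ and $u(x_i)>0$. It suffices to show that two relevant returns cannot have the same type.

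Let $x=x_i$ be relevant, and let $C$ be the passage of $\gamma$ in $U_x$ that contains it. If $x_{i-1}$ or $x_{i+1}$ lay in $U_x$, it would be equivalent to $x$, against Lemma \ref{square}. So $C$ enters from a shore $\mathrm{In}(x)$ and exits to a shore $\mathrm{Out}(x)$. Its length is greater than $1$, so these shores are different by Lemma \ref{passage}(ii) and \eqref{neg}. Since $C$ meets every leaf of $U_x$, Lemma \ref{passage}(i) shows that $\gamma$ has no crossing in the opposite direction. Therefore
\begin{equation}\label{mono}
\gamma\text{ avoids }\mathrm{In}(x)\text{ after the entry of $C$, and avoids }\mathrm{Out}(x)\text{ before its exit.}
\end{equation}

Suppose that $x$ and a later return $x'$ are relevant and have the same type. Put $P=\mathrm{In}(x)$ and $Q=\mathrm{Out}(x')$.

\smallskip
\emph{The annulus between $P$ and $Q$.} By \eqref{mono}, $x'$ avoids $P$, and hence so does $U_{x'}$. Thus $P$ lies in a shore of $x'$. The path $\gamma$ meets $P$ before $x'$, so \eqref{mono} for $x'$ gives $P\subset\mathrm{In}(x')$. In the same way $Q\subset\mathrm{Out}(x)$. In particular $P$ and $Q$ are disjoint non-separating continua, and $A=\Sp\setminus(P\cup Q)$ is an open annulus.

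One limit set of $a$ lies in $P\subset\mathrm{In}(x')$, so the other lies in $Q$. It follows that $\mathrm{In}(x)$ and $\mathrm{In}(x')$ are both left shores or both right shores. As the types agree, they contain the same points of $X$. Hence $X\subset P\cup Q$, that is, $A\subset S$.

The leaf $a$ is a line joining the two ends of $A$, so the intersection number with $a$ identifies $H_1(A,\Z)$ with $\Z$. A transverse loop $\lambda\subset A$ that meets $a$ exactly $j$ times is therefore homologous to $x^j$, and $u(\lambda)=ju(x)$. By \eqref{neg},
\begin{equation}\label{none}
\text{no forced loop contained in $A$ meets $a$.}
\end{equation}

\emph{A forced loop in $A$.} Take $\delta$ as in \eqref{return}. The first copy of $\gamma$ in $\gamma\delta\gamma$ meets $Q$, and the second meets $P$. So there is an admissible path $\beta$ from $Q$ to $P$ whose interior lies in $A$. It begins with a passage in $U_{x'}$. This passage must exit, and cannot exit to $Q$, so it is a crossing opposite to that of $\gamma$. By Lemma \ref{passage}(i) we can write $\gamma=\gamma_1\gamma_2$ and $\beta=\beta_1\beta_2$, with $\gamma_1$ ending during $x'$ and $\gamma_1|\gamma_2\pitchfork\beta_1|\beta_2$.

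The path $\sigma=\gamma_1\beta_2$ is admissible and contains $x$. By \eqref{mono}, it stays in $A$ from the beginning of $x$ onward, except at its final point, which is in $P$. Its passage in $U_x$ that contains $x$ enters from $P$, has an exit, and has length greater than $1$. By Lemma \ref{passage}(ii) and \eqref{neg}, it exits to $\mathrm{Out}(x)$. So $\sigma$ ends with another passage in $U_x$, which is a crossing from $\mathrm{Out}(x)$ to $P$.

By Lemma \ref{passage}(i), $\sigma$ intersects itself transversally at a time during $x$ and a time during this last crossing. The forced loop between these times lies in $A$, and it meets $a$ at the end of $x$. This contradicts \eqref{none} and proves the proposition.\qed

\subsection{End of the proof of Theorem B}

\begin{lemma}\label{two}
For any two leaves $a,b$, the function $u$ is bounded above on the set of $\Omega$-paths from $a$ to $b$.
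\end{lemma}

\begin{proof}
By Proposition \ref{main} we may assume that $a\neq b$. We may also assume that an $\Omega$-path from $a$ to $b$ exists. Then \eqref{return} provides an admissible path $\delta$ from $b$ to $a$ whose interior avoids $a$ and $b$. By Lemma \ref{shortcut} we can take $\delta$ without transverse self-intersection. Fix this path.

Let $\gamma$ be an $\Omega$-path from $a$ to $b$. Cut it at its last visit to $a$, and at its first visit to $b$ after that. The two outer pieces are trivial or satisfy $u\leq B'$. Apply Lemma \ref{shortcut} to the middle piece and call the result $\gamma'$. Then $u(\gamma)\leq2B'+u(\gamma')$.

We apply Lemma \ref{local} to the loop $\gamma'\delta$. If it is equivalent to a simple loop, then $u(\gamma')+u(\delta)\leq B$. Otherwise $\gamma'=\gamma_1\gamma_2$ and $\delta=\delta_1\delta_2$ with $\gamma_1|\gamma_2\pitchfork\delta_1|\delta_2$. By forcing, $\gamma_1\delta_2$ and $\delta_1\gamma_2$ are admissible first returns to $a$ and $b$. So \eqref{first} gives $u(\gamma')+u(\delta)\leq2B$. In both cases $u(\gamma)\leq 2B'+2B-u(\delta)$.
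\end{proof}

Let $K\subset S\setminus E(\check f)$ be compact. Choose a compact set $\check K$ that projects onto $K$, and take $\Phi$ and $G_0$ from Lemma \ref{reduction}. For $T\in G$, let $u(T)$ be the corresponding period of $\omega$.

Let $z,f^n(z)\in K\cap\Omega(f)$. Take a lift $\check z\in\check K$ and $T\in G$ with $\check f^n(\check z)\in T\check K$. Then $|d_n(z)-u(T)|$ is bounded in terms of $\check K$. If $T\notin G_0$, there is an $\Omega$-path $\gamma$ that lifts to a path from $\check a$ to $T\check b$, with $\check a,\check b\in\Phi$. The difference $u(T)-u(\gamma)$ depends only on $\check a$ and $\check b$. Since $\Phi$ and $G_0$ are finite, Lemma \ref{two} bounds $u(T)$ from above, independently of $z$ and $n$. This proves Theorem B.\qed

\section{Proof of Theorem A}

A periodic point with positive rotation number is not in $E(\check f)$, and it violates (2). So the two alternatives exclude each other. If (H) holds for $\omega=dx$, then (2) follows from Theorem B.

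Suppose that (H) fails. There are a compact set $K$, a number $\rho>0$, points $z_i$ and integers $n_i\to+\infty$ such that $z_i,f^{n_i}(z_i)\in K$ and $d_{n_i}(z_i)\geq\rho n_i$. Choose $q$ with $1/q<\rho$, let $r/s\in(0,1/q]$, and put $h=\check f^s-(r,0)$. Assume that $h$ has no fixed point.

A free essential simple loop would give wandering points for $f^s$. So Theorem \ref{guillou} provides a line joining the ends of $\A$ whose lifts are Brouwer lines of $h$. These lifts cut the plane into strips indexed by $\Z$. The index is either non-decreasing along all orbits of $h$, or non-increasing along all of them. Over a compact subset of $\A$, the index differs from $p_1$ by a bounded amount. Hence the displacement under $h$ is either bounded below on every compact set, or bounded above on every compact set.

A fixed point of $\check f$ excludes the first possibility. The points $z_i$, iterated $\lfloor n_i/s\rfloor$ times by $f^s$, exclude the second on the compact set $\bigcup_{0\leq j<s}f^{-j}(K)$. So $h$ has a fixed point, and (1) holds.\qed

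\begin{rema}\label{rem}
Suppose, as in \cite{CT1}, that the components of $\Fix(f)$ are compact and that the projection $F$ of $\Fix(\check f)$ lies in an open disk. The set $F$ is closed, so its components are compact subsets of that disk. Their preimages therefore have compact components, and $E(\check f)=\emptyset$.
\end{rema}

\begin{proof}[Proof of Corollary C]
On the open annulus, $f^q$ is non-wandering and its lift $h=\check f^q-(p,0)$ satisfies (H). The set $E(h)$ is invariant under $f$, because $\check f$ commutes with $h$. Apply Theorem B to $h$ and to $\bigcup_{0\leq j<q}f^{-j}(K)$. The last $n-q\lfloor n/q\rfloor$ iterates of an orbit segment contribute a bounded amount.

A homeomorphism of $\T^1\times[0,1]$, with boundary maps $f_0$ and $f_1$, extends to $\A$ by $(f_0(x),2y)$ for $y\leq0$ and by $(f_1(x),2y-1)$ for $y\geq1$. This creates no new periodic points and no new values of $d_n$. The points of the closed annulus remain non-wandering for $f^q$, so Theorem B applies in the same way.
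\end{proof}

\section{Proof of Theorem D}

We assume that alternative (1) fails, and prove (2).

First, \emph{every forced loop is contractible in $S$}. Otherwise Theorem \ref{forcing}(iii) gives $T\neq1$ and $r\geq1$ such that $\check f^{qr}(\check z)=T\check z$ has a solution for every $q$. If its projection has least period $p$, then $T$ is a $(qr/p)$-th power in the free group $G$. So $qr/p$ is bounded, and (1) holds. As a consequence,
\begin{equation}\label{transl}
\text{no admissible path in $\check S$ intersects its image under some $T\neq1$ transversally,}
\end{equation}
because the projection would contain a forced loop in the class of $T$ or $T^{-1}$.

Call a transverse loop \emph{admissible} if all its powers are admissible paths.

\begin{lemma}\label{close}
Every admissible path is a subpath of an admissible loop that is contractible in $S$.
\end{lemma}

\begin{proof}
By Theorem \ref{forcing}(i), the path $\gamma$ is a subpath of the whole transverse trajectory of a bi-recurrent point $z$. Suppose that this trajectory has a compact subpath with a transverse self-intersection. That subpath reappears both before and after $\gamma$, and the two copies intersect transversally. This gives a forced loop that contains $\gamma$. It is admissible and contractible.

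Otherwise, by Proposition \ref{sphere}(ii), the trajectory runs forever around a simple loop $x$. It remains to show that $x$ is contractible. If not, $x$ separates two points $e,e'$ of $X$. Being isotopic to the identity, $f$ fixes every end of $S$. So it extends, by the identity on $X$, to a non-wandering homeomorphism of the annulus $\Sp\setminus\{e,e'\}$. The extension preserves the orientation and the ends, so it is isotopic to the identity.

The preimage of $S$ in the universal covering of this annulus is connected. Hence the extension has a lift $g$ that agrees there with the lift defined by $I$, and $g$ has a fixed point. Choose coordinates in which $x$ turns once to the right. The lifted trajectory of $z$ meets the successive lifts of the leaf of $z$ once each. By Theorem \ref{forcing}(i), $d_{n_i}(z)\to+\infty$ whenever $n_i\to+\infty$ and $f^{n_i}(z)\to z$.

In particular the lifts of $z$ are not fixed by $g$, so a small compact neighborhood of $z$ avoids $E(g)$. Alternative (2) of Theorem A fails on this neighborhood. We get periodic points of least period $s$ and rotation number $1/s$ for all large $s$. They lie in $S$, since $X$ is fixed pointwise, and they are non-contractible. This contradicts our assumption.
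\end{proof}

We now compare winding numbers in the plane $\check S$, extending an idea from the proof of \cite[Proposition 43]{LT1}. Proposition \ref{sphere} applies to $\check\F$ on the sphere $\check S\cup\{\infty\}$.

Let $\Sigma$ be the set of points of $\check S$ that lie on no transverse loop of $\check\F$. It is invariant under $G$. For a transverse loop $\Lambda$ in $\check S$, let $Z(\Lambda)$ be the set of points of $\Sigma$ around which $\Lambda$ has non-zero winding number. This set is relatively compact. It is unchanged by taking powers, and also by equivalence, since equivalent loops are homotopic through transverse loops. We write $\Lambda\pitchfork\Lambda'$ if the periodic extensions intersect transversally.

\begin{lemma}\label{nest}
Let $\Lambda,\Lambda'$ be transverse loops in $\check S$.
\begin{itemize}
\item[(i)] If $Z(\Lambda)$ meets $Z(\Lambda')$, then either one of these sets contains the other, or $\Lambda\pitchfork\Lambda'$.
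\item[(ii)] If $\Lambda$ is admissible, then $Z(\Lambda)\cap TZ(\Lambda)=\emptyset$ for every $T\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that there is no transverse intersection. We may assume that neither loop is equivalent to a proper power, and that they are inequivalent. By Proposition \ref{sphere}(iii) we can take them disjoint. One of them, say $\Lambda'$, lies in the unbounded complementary component of the other. The union of $\Lambda$ and its bounded complementary components is connected, avoids $\Lambda'$, and contains $Z(\Lambda)$. The winding number of $\Lambda'$ is constant on it, and non-zero by hypothesis. So $Z(\Lambda)\subset Z(\Lambda')$.

(ii) By \eqref{transl} we cannot have $\Lambda\pitchfork T\Lambda$. If the two sets met, (i) would show that $T$ or $T^{-1}$ maps a non-empty relatively compact set into itself. This is impossible, as $T$ has infinite order and $G$ acts properly.
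\end{proof}

\begin{lemma}\label{four}
Given two leaves $a,b$ of $\check\F$, there are at most four elements $T\in G$ such that an admissible path goes from $a$ to $Tb$.
\end{lemma}

\begin{proof}
For each such $T$, Lemma \ref{close} gives an admissible loop $\Lambda_T$ in $\check S$ that meets $a$ and $Tb$. Fix points $a^-$ and $a^+$ in the $\alpha$- and $\omega$-limit sets of $a$ in $\check S\cup\{\infty\}$, and points $b^\pm$ likewise. They belong to $\Sigma\cup\{\infty\}$, since a transverse loop through one of them would meet a leaf infinitely many times.

The winding number of $\Lambda_T$ changes in the same direction at each intersection with $a$, and it vanishes near $\infty$. So $Z(\Lambda_T)$ contains $a^-$ or $a^+$. Similarly it contains $Tb^-$ or $Tb^+$. This assigns to $T$ one of four pairs of signs.

Suppose that $T\neq T'$ receive the same pair, and put $R=T'T^{-1}$. There are points $e,e'\in\Sigma$ with
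$$e,\ Te'\in Z:=Z(\Lambda_T),\qquad e,\ RTe'\in Z':=Z(\Lambda_{T'}).$$
The sets $Z$ and $Z'$ meet. If they were nested, the larger would contain $Te'$ and $RTe'$, against Lemma \ref{nest}(ii). So $\Lambda_T\pitchfork\Lambda_{T'}$. The sets $RZ$ and $Z'$ also meet. If they were nested, the larger would contain $e$ and $Re$. So $R\Lambda_T\pitchfork\Lambda_{T'}$.

By forcing at the first intersection, there are admissible paths that contain arbitrarily high powers of both $\Lambda_T$ and $\Lambda_{T'}$. By the second intersection, such a path intersects its image under $R$ transversally when the powers are high enough. This contradicts \eqref{transl}.
\end{proof}

Let $K\subset S\setminus E(\check f)$ be compact, and let $\check K$ be a compact set that projects onto $K$. By Lemmas \ref{reduction} and \ref{four}, the set $\bigcup_{n\geq1}\check f^n(\check K)$ meets at most $|G_0|+4|\Phi|^2$ translates of $\check K$. This gives (2) and proves Theorem D.\qed

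\section{Examples}

The first example shows that non-wandering points cannot be replaced by chain recurrent points in Theorems A and B.

\begin{prop}
There is a homeomorphism $f$ of $\A$, isotopic to the identity and with every point chain recurrent, that has a lift $\check f$ such that:
\begin{itemize}
\item[(1)] $\Fix(\check f)\neq\emptyset$, $E(\check f)=\emptyset$ and $\Rot(\check f)=\{0\}$;
\item[(2)] some point $z$ with relatively compact orbit satisfies $d_n(z)\to+\infty$.
\end{itemize}
\end{prop}

\begin{proof}
For $j\geq0$ put $x_j=2^{-j-1}$, $c_j=-2^{-j}$ and $y_j=(c_j+c_{j+1})/2$. Let $F\subset\A$ be the union of the vertical segments
$$\{x_j\}\times[c_j,c_{j+1}]\quad(j\geq0),\qquad \{k/2\}\times[k,k+1]\quad(k\in\Z,\ k\neq-1).$$
The set $F$ is closed, its components are these segments, and it meets every horizontal circle. Let $\psi$ be the time-one map of the horizontal flow that moves to the right with speed equal to the distance to $F$.

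Choose $\xi_0\in(x_1,x_0)$. Given $\xi_{j-1}\in(x_j,x_{j-1})$, the forward $\psi$-orbit of $(\xi_{j-1},y_j)$ goes around the annulus and tends to $(x_j,y_j)$ from the left. Stop it at a point $(\xi_j,y_j)$ with $\xi_j\in(x_{j+1},x_j)$.

Let $B_j\subset(x_{j+1},x_j)\times(c_j,c_{j+2})$ be a closed rectangular neighborhood of $\{\xi_j\}\times[y_j,y_{j+1}]$. Take it so thin that it is free for $\psi$ and contains no point of the stopped orbits other than $(\xi_j,y_j)$ and $(\xi_j,y_{j+1})$. The $B_j$ are disjoint and their diameters tend to $0$. So there is a homeomorphism $\chi$, equal to the identity outside them, that moves points only vertically upward and sends each $(\xi_j,y_j)$ to $(\xi_j,y_{j+1})$.

Let $f=\chi\circ\psi$, with its obvious lift, whose fixed points are the lifts of the points of $F$. The orbit of $(\xi_0,y_1)$ follows the stopped orbits one after another, which gives (2).

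The annuli $\T^1\times[-k,k]$, $k\geq1$, are invariant, and the height does not decrease along orbits. Hence $f=\psi$ almost everywhere for any $f$-invariant probability measure on one of them, and the measure is carried by $F$. This gives $\Rot(\check f)=\{0\}$, and so (1). It also shows that all $\alpha$- and $\omega$-limit sets meet $F$.

It remains to see that $F$ lies in a single chain class. Each segment does, since it consists of fixed points. Two consecutive segments meet a common horizontal circle and cut it into two arcs. That circle meets at most one $B_j$, in a closed interval that is free for $\psi$. So each arc contains a $\psi$-orbit that avoids all the $B_j$. These are orbits of $f$ joining the two segments in both directions. Finally, chain classes are closed and the segments $\{x_j\}\times[c_j,c_{j+1}]$ converge to $(0,0)$.
\end{proof}

The second example shows that Corollary C does not extend to irrational endpoints. Unbounded deviations for pseudo-rotations are a known phenomenon. We include a short construction by conjugation, in the spirit of Anosov and Katok.

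\begin{prop}
For every irrational $\alpha$ there is a non-wandering homeomorphism of $\T^1\times[0,1]$, isotopic to the identity, with $\Rot(\check f)=\{\alpha\}$ and $\sup_{z,n}(d_n(z)-n\alpha)=+\infty$.
\end{prop}

\begin{proof}
For $j\geq1$ choose $q_j\geq1$ such that $q_j\alpha$ is within $j^{-2}$ of an integer. Define a homeomorphism of the closed annulus by
$$H_j(x,t)=(x+jy,\,y),\qquad y=t+\tfrac12t(1-t)\sin(2\pi q_jx).$$
Let $f_j=H_jR_\alpha H_j^{-1}$, where $R_\alpha$ is the rigid rotation. The map $f_j$ equals $R_\alpha$ on the boundary and changes the height by at most $j^{-2}$. Along an orbit with heights $y_0,y_1,\dots$ we have $d_n-n\alpha=j(y_n-y_0)$. So $|d_n-n\alpha|\leq\min(j,n/j)\leq\sqrt n$. On the invariant circle $t=1/2$, the supremum of $d_n-n\alpha$ is $j/4$.

Rescale $f_j$ vertically to $\T^1\times[2^{-j},2^{-j+1}]$, and use $R_\alpha$ on $\T^1\times\{0\}$. Since $f_j\to R_\alpha$ uniformly, these maps glue to a homeomorphism. All its points are recurrent, and it has the stated properties.
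\end{proof}

The last example, a classical stopped linear flow, shows that genus zero is the exact range of Theorem D.

\begin{prop}
Every connected orientable surface $S$ of positive genus has a non-wandering diffeomorphism, isotopic to the identity and with a contractible fixed point, for which both alternatives of Theorem D fail.
\end{prop}

\begin{proof}
The surface contains a relatively compact open set $O$ diffeomorphic to a once-punctured torus. Transport to $O$ a constant vector field of irrational slope. Multiply it by a positive function that decays fast enough near $\partial O$ for the extension by zero to be smooth. Let $f$ be the time-one map.

The points outside $O$ are contractible fixed points. In $O$ there is no periodic point, and recurrent points are dense. The flow line of such a recurrent point crosses a fixed closed transversal infinitely often, always in the same direction. So its displacement in the universal covering is unbounded along its returns to a compact neighborhood in $O$.
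\end{proof}

\end{document}
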